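# Boundary integral method in quantum billiards: exponential accuracy down to two unknowns per wavelength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Robnik found numerically that the level error of the boundary integral method (BIM) decreases as a power of $b$, the number of boundary unknowns per de Broglie wavelength, and that convergence is lost in their nonconvex examples. We give an explicit $N\times N$ BIM matrix for which both limitations provably disappear. The billiard may be nonconvex or multiply connected and may have corners, and nothing is assumed about the classical dynamics inside or outside it. For every $b>2$ the zeros of the determinant near the real axis reproduce all levels, with multiplicity and without spurious zeros. The error is at most $\exp[-c(1-2/b)^{3/2}N]$ for analytic boundaries and $\exp[-c(1-2/b)^{5/4}\sqrt N]$ in the presence of corners, with $c$ independent of the energy. The value $b=2$ is optimal. Below it, every trial space misses the boundary functions of a positive fraction of the states, and in a convex billiard the single layer determinant has too few zeros in any basis.

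## 1 Introduction

Our knowledge of individual levels in chaotic billiards comes largely from computation, and the BIM is the usual general purpose tool. Let $\mathcal B$ be a plane billiard with boundary $\Gamma$, perimeter $\mathcal L$ and area $\mathcal A$. We denote its Dirichlet levels by $k_1^2\le k_2^2\le\dots$, its real orthonormal eigenfunctions by $\psi_n$, and their outward normal derivatives, the boundary functions, by $u_n$. The BIM approximates $k_n$ by a zero $z_n$ of an $N\times N$ determinant. Its cost and its error in units of the mean level spacing are measured by

$$b=\frac{2\pi N}{k\mathcal L},\qquad \Delta E_n=\frac{\mathcal A}{4\pi}\,(z_n^2-k_n^2).$$

Li and Robnik (1995, henceforth LR) tested the discretization of Berry and Wilkinson (1984) on the lowest hundred states of many billiards. They found $\langle|\Delta E|\rangle=Ab^{-\alpha}$, with $\alpha$ near 3 for convex shapes and near zero for markedly nonconvex ones, and they asked for a formulation that copes with the latter. Li *et al* (1998) again report a power law.

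Since then, the spurious zeros of the method have been identified with exterior resonances (Tasaki *et al* 1997, Bäcker 2003). Steinbach and Unger (2009, 2012) analysed the Galerkin method for a fixed level. Zhao and Barnett (2015) removed the spurious zeros with a combined field equation. They also proved that, for an analytic boundary, the Nyström determinant at a fixed level is exponentially small in $N$, with constants depending on that level. Barnett and Hassell (2014) estimated the high energy error of a different boundary method in smooth star-shaped domains.

Discretization estimates that are uniform in $k$ have been developed mainly for exterior scattering (Löhndorf and Melenk 2011, Galkowski *et al* 2025). The latter authors show that for smooth obstacles a trigonometric Galerkin method needs only $N$ proportional to $k$. They assume a polynomial bound on the inverse operator, which fails at some frequencies for strongly trapping obstacles. Semiclassical theory suggests that the right dimension for the eigenvalue problem is $k\mathcal L/\pi$, that is $b=2$ (Bogomolny 1992). We know of no earlier theorem that reaches this dimension for the complete spectrum, or that controls the BIM levels uniformly in energy in the presence of corners and exterior trapping.

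Let us describe the method. We identify the plane with $\mathbb C$. A bounded Lipschitz domain is called *admissible* if $\Gamma$ consists of finitely many sides with the following property. The arclength parametrization $\gamma:[0,\ell]\to\mathbb C$ of each side, with $\mathcal B$ on its left, extends holomorphically and with bounded derivative to a rhombus $|\mathrm{Im}\,s|<c\min(\mathrm{Re}\,s,\ell-\mathrm{Re}\,s)$. Every billiard of LR except the full cardioid is admissible. We call $\mathcal B$ *analytic* if all components of $\Gamma$ are closed analytic curves, and then regard these as its sides.

Given $N\ge2$ and $0<\delta<1$, put $K=\pi N/\mathcal L$ and

$$X=N\delta^{3/2},\ \ a=\mathcal L\quad\text{(analytic case)},\qquad X=N^{1/2}\delta^{5/4},\ \ a=\mathcal L\delta/X\quad\text{(otherwise)}.\tag{1}$$

We share the $N$ unknowns among the sides, so that a side of length $\ell$ receives $N'$ of them with $|N'-N\ell/\mathcal L|<1$. In the analytic case we put $s(t)=t$ and use the first $N'$ real orthonormal Fourier modes of the curve. Otherwise we use the map of Adcock and Richardson (2014), combined with a Fourier-type basis as in Adcock *et al* (2017):

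$$s(t)=a\log\frac{1+e^{t/a}}{1+e^{(t-\ell)/a}},\qquad e_m(t)=\sqrt{\frac2p}\,\sin\frac{m\pi(t+T)}{p},\quad 1\le m\le N'.\tag{2}$$

Here $T=\delta\ell/8$ and $p=\ell+2T$, and $e_m$ is set to zero outside $[-T,\ell+T]$.

Write $F(t)=\gamma(s(t))$ and number the basis functions of all sides from 1 to $N$. The trial space $V$ is spanned by the boundary densities $e_m(t)\,dt$. With $G_z(\mathbf r)=\frac i4H_0^{(1)}(z|\mathbf r|)$ and the outward normal $\mathbf n$, define

$$S_{lm}(z)=\iint G_z(F(t)-F(t'))\,e_l(t)e_m(t')\,dt\,dt',$$

$$B_{lm}(z)=\tfrac12\delta_{lm}-\iint s'(t)\,\mathbf n(t)\cdot\nabla G_z(F(t)-F(t'))\,e_l(t)e_m(t')\,dt\,dt'.$$

Thus $S$ is the single layer matrix, and $B$ is the Galerkin matrix of the integral equation used in LR. Our secular matrix is

$$M(z)=S(z)+i\,B(\bar z)^\dagger B(z).\tag{3}$$

It is holomorphic for $\mathrm{Re}\,z>0$. For real $z$, a null vector of $M$ must be annihilated by both $S$ and $B$, which is what excludes the exterior modes.

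Distances between densities are measured in the space $\mathcal H=H^{-1/2}(\Gamma)$. We realize it as the distributions in $H^{-1}(\mathbb R^2)$ supported on $\Gamma$, with norm $\|\cdot\|$ and bilinear pairing $\langle\cdot,\cdot\rangle$.

**Theorem 1.** *Let $\mathcal B$ be admissible and $0<k_0<k_1$. There are $c,C_1,C_2>0$, depending only on $\mathcal B$ and $k_0$, such that the following holds whenever $X\ge C_2\log N$. Let $z_1,z_2,\dots$ be the zeros of $\det M$ in the half strip $\mathrm{Re}\,z\ge k_0$, $|\mathrm{Im}\,z|\le N^{-C_1}$, counted with multiplicity and ordered by real part. If $k_n\le(1-\delta)K$ or $\mathrm{Re}\,z_n\le(1-\delta)K$, then*

$$|\Delta E_n|\le e^{-cX},\qquad \mathrm{dist}(u_n,V)\le e^{-cX}.\tag{4}$$

*If $\mathcal B$ is star-shaped, the same holds with $S$ in place of $M$.*

The choice $\delta=1-2/b$ gives the laws stated in the abstract, simultaneously for all levels below $k$. One may also let $b$ tend to 2. Any prescribed accuracy $k^{-C}$ is reached with

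$$N=\frac{k\mathcal L}{\pi}+O(k^{1/3}\log^{2/3}k)\qquad\text{or}\qquad N=\frac{k\mathcal L}{\pi}+O(k^{3/5}\log^{4/5}k),$$

in the analytic and the general case respectively.

To state the converse, let $g(t)$ be the area of $\mathcal B\cap(\mathcal B+t\boldsymbol\omega)$, averaged over unit vectors $\boldsymbol\omega$, and set

$$\Phi(b)=\frac1{\mathcal A}\,\inf_{t>0}\Big(\frac{b\mathcal Lt}{2\pi}+g(t)\Big).$$

For any set of finite perimeter, $g(t)=\mathcal A-\mathcal Lt/\pi+o(t)$ as $t\to0$ (Galerne 2011). Hence $\Phi(b)<1$ for $b<2$.

**Theorem 2.** *Let $\mathcal B$ be admissible, and fix $b<2$ and $\Lambda>1$. Let $\mathcal N$ be the number of $k_n$ in $[k,\Lambda k]$, and let $V\subset\mathcal H$ be any space with a basis $\phi_1,\dots,\phi_N$, where $N\le bk\mathcal L/2\pi$. As $k\to\infty$, uniformly in $V$:*

*(a) at most $(\Phi(b)+o(1))\mathcal N$ of these states satisfy $\mathrm{dist}(u_n,V)\le1/k$;*

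*(b) if $\mathcal B$ is convex, the determinant of $S_{lm}(z)=\langle\bar\phi_l,G_z*\phi_m\rangle$ has at most $(\Phi(b)+o(1))\mathcal N$ zeros in the rectangle $k\le\mathrm{Re}\,z\le\Lambda k$, $|\mathrm{Im}\,z|\le1$.*

The proofs use several known ideas. We continue the boundary function into the complex domain by the hyperbolic method of Lewy (1929), and supply a weight that gives the sharp growth rate. The stability argument is a frequency splitting in the spirit of Melenk and Sauter (2010), with the cut placed just above $k$. Theorem 2 uses the time–bandwidth count of Landau and Pollak (1962), and Jensen's formula combined with singular value bounds, as in resonance counting (Stefanov 2006).

## 2 Analytical results

In the proof of theorem 1, $c$ and $C$ denote positive constants depending only on $\mathcal B$ and $k_0$, and

$$A\preceq A'\quad\text{means}\quad A\le N^CA'.$$

The constant $C_2$ is chosen last. The hypothesis $X\ge C_2\log N$ then makes $N$ large, and gives $\delta\ge1/N$ and $\mathcal L/N\le a\le\mathcal L$. We write $\varepsilon=e^{-c_*X}$, where $c_*$ is fixed in lemma 3. By enlarging $C_2$ we can make $\varepsilon$ smaller than any prescribed negative power of $N$.

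Fix a large disc $\mathcal D\supset\overline{\mathcal B}$. We use two standard facts about Lipschitz domains (see McLean 2000).

First, let $w\in H^1(\mathcal D)$ have a square integrable Laplacian off $\Gamma$. Then its interior and exterior normal derivatives $\partial_nw^-$ and $\partial_nw^+$ lie in $\mathcal H$ and are bounded by these two norms. The part of $-\nabla^2w$ carried by $\Gamma$ is $\partial_nw^--\partial_nw^+$.

Second, for $\mathrm{Re}\,z\ge k_0/2$ and $\mathrm{Im}\,z\ge-1$, convolution with $G_z$ maps $H^{-1}$ distributions supported in $\overline{\mathcal B}$ to $H^1(\mathcal D)$ with norm at most $C(1+|z|)^C$. This follows from the local bound $|G_z|\le C(1+|\log|\mathbf r||)$, elliptic regularity and duality.

### 2.1 Conformal coordinates

**Lemma 1.** *There is $c_1>0$ such that, with $\rho=c_1a$, the following holds for each side and each real $t$. The map $F$ is holomorphic and injective on the disc $|\zeta-t|<8\rho$, and $|F'(\zeta)/F'(t)-1|\le\frac12$ there. It sends the upper half of the disc into $\mathcal B$ and the lower half into the exterior. Moreover $|F'(t)|=s'(t)\le1$, and for the map (2)*

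$$s'(t)\le\exp\big(-\mathrm{dist}(t,[0,\ell])/a\big).\tag{5}$$

*Proof.* The analytic case follows by compactness. Otherwise

$$s'(\zeta)=\frac{1-e^{-\ell/a}}{(1+e^{-\zeta/a})(1+e^{(\zeta-\ell)/a})}.$$

This gives (5), and also $|s''/s'|\le C/a$ for $|\mathrm{Im}\,\zeta|\le a$. Integrating, we find that $d=\min(s(t),\ell-s(t))\ge c\,a\,s'(t)$, and that $|s(\zeta)-s(t)|\le Cc_1d$ on the disc. Cauchy's estimate in the rhombus gives $|\gamma''|\le C/d$ at these points. For small $c_1$ the bound on $F'$ follows, and it implies injectivity.

On a Lipschitz boundary, short chords and arcs are comparable. So the points of $\Gamma$ within distance $Cc_1d$ of $F(t)$ lie on an arc of the same side, of length $O(c_1d)$. Since $\gamma$ is injective on a complex disc of radius $cd$ about $s(t)$, no nonreal $\zeta$ is mapped to $\Gamma$. The orientation determines which half goes where. ∎

Define $\mathcal E:\mathbb C^N\to V$ and $\Pi:\mathcal H\to\mathbb C^N$ by

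$$\mathcal E\mathbf x=\sum_m x_me_m(t)\,dt,\qquad(\Pi\sigma)_l=\langle\sigma,e_l\rangle,$$

where in the second formula $e_l$ is regarded as a function on $\Gamma$. Then $\Pi\mathcal E=I$. For $w=G_z*\mathcal E\mathbf x$, the jump relation gives $\Pi\,\partial_nw^+=-B(z)\mathbf x$.

**Lemma 2.** *A density $U(t)\,dt$ on one side satisfies $\|U\,dt\|\preceq\|(1+|t|)^2U\|_{L^2}$. Moreover $\|\mathcal E\|\preceq1$ and $\|\Pi\|\preceq1$.*

*Proof.* Let $\|v\|_{H^1(\mathbb R^2)}=1$, and consider the discs of radius $2\rho$ centred at the points $j\rho$. By conformal invariance, $v\circ F$ has Dirichlet integral at most 1 on each disc. Its means on consecutive discs therefore differ by $O(1)$. Near $t=\ell/2$ we have $|F'|\ge c$, so the mean there is $O(1/\rho)$. The trace inequality on each disc now gives $\int|v\circ F|^2(1+|t|)^{-4}dt\preceq1$. This proves the first claim and the bound on $\mathcal E$.

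For $\Pi$, split $e_l$ by a partition of unity at scale $\rho$. Multiply each piece by a cutoff in $\mathrm{Im}\,\zeta$ at the same scale, and transplant it by $F$. By lemma 1 and conformal invariance, the sum is an extension of $e_l$ to the plane with $H^1$ norm $\preceq1$. ∎

It follows that $\|\sigma-\mathcal E\Pi\sigma\|\preceq\mathrm{dist}(\sigma,V)$. Also $S$, $B$, $M$ and their first two derivatives have norm $\preceq1$ in a fixed complex neighbourhood of $[k_0,K+2]$.

### 2.2 The bandwidth of a boundary function

**Lemma 3.** *Let $k_0\le k\le(1-\delta)K+2$ and $\kappa=\sqrt{k^2+1}$. Let $f\in L^2(\mathbb R^2)$ have its Fourier transform supported in $|\xi|\le\kappa$. Suppose that $w$ vanishes on $\Gamma$, that $-\nabla^2w-k^2w=f$ in $\mathcal D\setminus\Gamma$, and that $\|w\|_{H^1(\mathcal D)}+\|f\|_{L^2}\le1$. Then $\mathrm{dist}(\partial_nw^\pm,V)\preceq\varepsilon$.*

*Proof.* We treat the interior derivative on one side. The exterior one is obtained by reversing the sign of $y$ below. Put

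$$W(t,y)=w(F(t+iy)),\qquad U(t)=W_y(t,0).$$

The function $W$ is smooth up to $y=0$, vanishes there, and satisfies

$$W_{tt}+W_{yy}=-q\,(k^2W+f(\mathbf R)),\qquad q=|F'(t+iy)|^2,\quad\mathbf R=F(t+iy).$$

The boundary Hölder estimate on Lipschitz domains (Gilbarg and Trudinger 1983, §8.10) gives $|w|\preceq\mathrm{dist}(\cdot,\Gamma)^\nu$ for some $\nu=\nu(\mathcal B)\in(0,1]$. Lemma 1 and the gradient estimate for Poisson's equation in a half disc then give

$$|W|+|\nabla W|\preceq s'(t)^\nu,\qquad0\le y\le\rho.\tag{6}$$

On this side, $\partial_nw^-$ is the density $-U\,dt$. There is no contribution from the vertices, because functions vanishing near finitely many points are dense in $H^1(\mathbb R^2)$.

*Continuation.* The coefficients extend holomorphically when $t$ is replaced by $t+i\tau$. With $\zeta_\pm=t+i(y\pm\tau)$, the extensions are

$$q=F'(\zeta_+)\overline{F'(\zeta_-)},\qquad R_1+iR_2=F(\zeta_+),\qquad R_1-iR_2=\overline{F(\zeta_-)}.$$

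In particular $|\mathrm{Im}\,\mathbf R|=\frac12|F(\zeta_+)-F(\zeta_-)|$. Expand these expressions in $\tau$, using lemma 1 and Cauchy's estimates. The linear term of $q$ is purely imaginary, and the quadratic term of $F(\zeta_+)-F(\zeta_-)$ cancels. On the triangle $\tau,y\ge0$, $\tau+y\le\rho$ we therefore have

$$|q|\le s'(t)^2Q,\qquad|\mathrm{Im}\,\mathbf R|\le\tau Q,\qquad Q=1+C_0\Big(\frac ya+\frac{\tau^2}{a^2}\Big).\tag{7}$$

For each $t$, solve on this triangle the mixed problem

$$Z_{\tau\tau}-Z_{yy}=q\,(k^2Z+f(\mathbf R)),\qquad Z|_{y=0}=0,\qquad Z|_{\tau=0}=W,\qquad Z_\tau|_{\tau=0}=iW_t.\tag{8}$$

The $j$th $\tau$-derivative at $\tau=0$, computed from (8), is $(i\partial_t)^jW$, which vanishes at $y=0$. Thus all compatibility conditions hold, and $Z$ is smooth in $(t,\tau,y)$. The function $(\partial_t+i\partial_\tau)Z$ solves the homogeneous problem with zero data, so it vanishes. Hence $Z_y|_{y=0}$ is a holomorphic continuation of $U$.

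*Growth.* Define the weight

$$\Theta=\tau\Big(1+C_0\frac ya+(C_0+C_0^2)\frac{\tau^2}{a^2}\Big).$$

It satisfies $\Theta\ge\tau Q$, $\Theta_y\ge0$ and $\Theta_\tau\ge(Q^2+\Theta_y^2)^{1/2}$. By (7) and the support of $\hat f$, we have $|f(\mathbf R)|\preceq e^{\kappa\Theta}$. Put

$$\mathsf e=|Z_\tau|^2+|Z_y|^2+\kappa^2|Z|^2,\qquad \mathcal I(\tau)=\int_0^{\rho-\tau}\mathsf e\,e^{-2\kappa\Theta}dy.$$

Differentiate $\mathcal I$ and integrate by parts. The boundary term vanishes at $y=0$ and is nonpositive at $y=\rho-\tau$. Since $|k^2q+\kappa^2|\le2\kappa^2Q$, we obtain

$$\mathcal I'\le\int\Big[4\kappa|Z_\tau|\big(\Theta_y|Z_y|+Q\kappa|Z|\big)-2\kappa\Theta_\tau\mathsf e+2|Z_\tau|\,|qf(\mathbf R)|\Big]e^{-2\kappa\Theta}dy.$$

By the Cauchy–Schwarz inequality, the first two terms have a nonpositive sum. With (6) and (7) this gives $\mathcal I^{1/2}\preceq s'(t)^\nu$. Integrating $Z_y$ from $y=0$, we find $|Z|\preceq s'(t)^\nu e^{\kappa\Theta}$.

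Next integrate the identity

$$(\partial_\tau-\partial_y)(Z_\tau+Z_y)=q\,(k^2Z+f(\mathbf R))$$

along the characteristic that ends at $(\tau,0)$. The weight $\Theta$ increases along it, and $Z_\tau=0$ at its endpoint. Applying the same argument to $\bar w$ for negative $\tau$, we arrive at

$$|U(t+i\tau)|\preceq s'(t)^\nu\exp\big[\kappa\,(|\tau|+C|\tau|^3/a^2)\big],\qquad|\tau|\le\rho/2.\tag{9}$$

*Truncation.* A shift of contour in (9) gives

$$|\hat U(\omega)|\preceq\exp\big[-(|\omega|-\kappa)\tau+C\kappa\tau^3/a^2\big],\qquad0<\tau\le\rho/2.$$

In the analytic case $\hat U$ is to be read as a Fourier coefficient. The frequencies omitted from our basis satisfy $|\omega|\ge(1-\delta/4)K-C$, whereas $\kappa\le(1-\delta)K+3$. Take $\tau=c_2a\sqrt\delta$ with $c_2$ small. At the lowest omitted frequency the exponent is then at most

$$-\tfrac12\delta K\tau+C=-\tfrac\pi2c_2X+C,$$

by (1). The sum over all omitted frequencies costs only a further factor $C/\tau\preceq1$. This settles the analytic case.

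For the basis (2), let $U^\sharp$ be the $2p$-periodization of $U(t)-U(-2T-t)$. Its sine coefficients on $[-T,\ell+T]$ are combinations of $\hat U(\pm m\pi/p)$. So its truncated sine series has $L^2$ error $\preceq e^{-cX}$. By (5) and (6), the difference $U^\sharp-U$ on this interval, and $(1+|t|)^2U$ outside it, have $L^2$ norms $\preceq e^{-\nu T/a}$. Since $T/a=\ell X/8\mathcal L$, lemma 2 completes the proof. ∎

Extend $\psi_n$ by zero outside $\mathcal B$. Lemma 3 with $f=0$ shows that the real vectors $\mathbf x_n=\Pi u_n$ satisfy

$$\|u_n-\mathcal E\mathbf x_n\|\preceq\varepsilon\qquad\text{for }k_n\le(1-\delta)K+2.\tag{10}$$

This gives the second estimate in (4).

### 2.3 Stability

**Lemma 4.** *Let $k_0\le k\le(1-\delta)K+1$ and $0<\Delta\le1$, and put $J=\{n:|k_n-k|\le\Delta\}$. For every $\mathbf x\in\mathbb C^N$,*

$$\mathrm{dist}\big(\mathbf x,\mathrm{span}_{n\in J}\,\mathbf x_n\big)\preceq\Delta^{-1}\big(|S(k)\mathbf x|+|B(k)\mathbf x|+\varepsilon|\mathbf x|\big).$$

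*If $\mathcal B$ is star-shaped, the term containing $B$ can be omitted.*

*Proof.* Put $\phi=\mathcal E\mathbf x$ and $w=G_k*\phi$. Let $H$ be the Fourier multiplier with symbol

$$h(\xi)=\frac1{\max(|\xi|^2-k^2,\,1)}.$$

Since $1\le(1+|\xi|^2)h\le k^2+2$, the Lax–Milgram theorem provides $\mu\in\mathcal H$ with $H\mu=w$ on $\Gamma$ and $\|\mu\|\preceq|\mathbf x|$. The function $w_0=w-H\mu$ vanishes on $\Gamma$ and satisfies

$$(-\nabla^2-k^2)w_0=\phi-\mu+f,\qquad\hat f=\big(1-(|\xi|^2-k^2)h\big)\hat\mu.$$

Here $\hat f$ is supported in $|\xi|\le\kappa$, and $\|f\|_{L^2}\preceq\|\mu\|$. The part of this equation carried by $\Gamma$ is

$$\phi-\mu=\partial_nw_0^--\partial_nw_0^+.\tag{11}$$

Lemma 3 applies to $w_0$. Since $\phi\in V$, it gives $\|\mu-\mathcal E\Pi\mu\|\preceq\varepsilon|\mathbf x|$. Using $H\mu=w$ on $\Gamma$, we have

$$\|\mu\|^2\le\langle\bar\mu,H\mu\rangle=(\Pi\mu)^\dagger S\mathbf x+\langle\overline{\mu-\mathcal E\Pi\mu},H\mu\rangle.$$

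Therefore

$$\|\mu\|\preceq|S\mathbf x|+\varepsilon|\mathbf x|.\tag{12}$$

The normal derivatives of $H\mu$ have norm $\preceq\|\mu\|$, and $\Pi\,\partial_nw^+=-B\mathbf x$. Applying $\Pi$ to (11) thus gives

$$|\mathbf x-\Pi\,\partial_nw_0^-|\preceq\|\mu\|+|B\mathbf x|.\tag{13}$$

Now expand $w_0\in H^1_0(\mathcal B)$ in eigenfunctions, and let $w_1$ be the sum of the terms with $n\notin J$. Then $\|w_1\|_{L^2}\le\|f\|_{L^2}/(k\Delta)$. By the equation, $w_1$ in $H^1$ and $\nabla^2w_1$ in $L^2$ have norms $\preceq\|\mu\|/\Delta$, and so does $\partial_nw_1^-$ in $\mathcal H$. The other terms of the expansion contribute to $\Pi\,\partial_nw_0^-$ a combination of the $\mathbf x_n$ with $n\in J$. With (12) and (13), this proves the first claim.

Outside a star-shaped Lipschitz obstacle, the cut-off outgoing Dirichlet resolvent is bounded from $L^2$ to $H^1$ uniformly for $k\ge k_0$ (Chandler-Wilde and Monk 2008, lemma 3.8). Apply this to $w-\chi H\mu$, where $\chi$ is a cutoff equal to 1 near $\overline{\mathcal B}$. The result is $\|\partial_nw^+\|\preceq\|\mu\|$, so $|B\mathbf x|\preceq\|\mu\|$. The second claim follows from (12). ∎

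### 2.4 Counting the zeros: proof of theorem 1

We must allow for levels that are degenerate or arbitrarily close together. From $u_n=(-\nabla^2-k_n^2)\psi_n$ we obtain

$$G_z*u_n=\psi_n+(z^2-k_n^2)\,G_z*\psi_n.$$

At $z=k_n$ this potential vanishes on $\Gamma$ and in the exterior. By (10), and because $S$ is symmetric,

$$|S(k_n)\mathbf x_n|+|B(k_n)\mathbf x_n|+|\mathbf x_n^TM(k_n)|\preceq\varepsilon.\tag{14}$$

Using the formula for the potential twice, we also obtain

$$\langle u_{n'},G_z*u_n\rangle=(z^2-k_n^2)\big[\delta_{nn'}+(z^2-k_{n'}^2)\langle\psi_{n'},G_z*\psi_n\rangle\big].\tag{15}$$

Fix $k$ and $J$ as in lemma 4. By Weyl's law, $|J|\preceq1$. Let $Y$ be the matrix with columns $\mathbf x_n$, $n\in J$, and let $L(z)$ be the holomorphic matrix with rows

$$\mathbf x_n^T\,\frac{M(z)-M(k_n)}{z-k_n},\qquad n\in J.$$

The entries of $L(k)Y$ differ from $\mathbf x_n^TM'(k)\mathbf x_{n'}$ by $\preceq\Delta$. The second term of (3) contributes $\preceq\Delta+\varepsilon$ to this derivative, since $|B(k)\mathbf x_n|\preceq\Delta+\varepsilon$ by (14). The contribution of $S$ is found by differentiating (15) and using (10). Altogether,

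$$\|L(k)Y-2kI\|\preceq\Delta+\varepsilon.$$

We now fix $\Delta$ as a negative power of $N$, small enough that the left side is at most $k_0$. Then every vector $\boldsymbol\alpha$ satisfies

$$|\boldsymbol\alpha|\preceq|L(k)Y\boldsymbol\alpha|\preceq|Y\boldsymbol\alpha|.\tag{16}$$

Let the columns of $Y_\perp$ be a real orthonormal basis of the orthogonal complement of the range of $Y$. By (16), the matrix $\Xi=(Y,Y_\perp)^T$ and its inverse have norm $\preceq1$. By (14),

$$\Xi M(z)=\begin{pmatrix}\mathrm{diag}(z-k_n)&0\\0&I\end{pmatrix}\widetilde M(z)+R,\qquad\widetilde M=\begin{pmatrix}L\\Y_\perp^TM\end{pmatrix},\qquad\|R\|\preceq\varepsilon.\tag{17}$$

If $J$ is empty, the upper blocks are absent.

We claim that $\|\widetilde M(k)^{-1}\|\preceq1$. Let $|\mathbf x|=1$, and suppose that $\theta=|\widetilde M(k)\mathbf x|\le1$. By (17), $|M(k)\mathbf x|\preceq\theta+\varepsilon$. The kernel $\mathrm{Im}\,G_k=\frac14J_0(k|\mathbf r|)$ is positive semidefinite, so

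$$|B\mathbf x|^2\le\mathrm{Im}(\mathbf x^\dagger M\mathbf x)\le|M\mathbf x|.$$

Hence $|B\mathbf x|$ and $|S\mathbf x|$ are both $\preceq\sqrt{\theta+\varepsilon}$. Lemma 4 gives $\mathbf x=Y\boldsymbol\alpha+\mathbf x'$ with $|\mathbf x'|\preceq\sqrt{\theta+\varepsilon}$. Then (16) gives

$$|\boldsymbol\alpha|\preceq|L(k)\mathbf x|+|L(k)\mathbf x'|\preceq\sqrt{\theta+\varepsilon}.$$

Thus $1=|\mathbf x|^2\preceq\theta+\varepsilon$. For large $C_2$ this forces $1\preceq\theta$, as claimed.

By a Neumann series, the bound on $\widetilde M^{-1}$ persists on a disc $|z-k|\le4N^{-C_1}$. Here $C_1$ is independent of $k$, and we choose it so that $4N^{-C_1}\le\Delta$.

Now replace $R$ in (17) by $\vartheta R$, with $0\le\vartheta\le1$. Throughout the disc, the right side is invertible unless $z$ lies within $\varepsilon'=N^C\varepsilon$ of some $k_n$. At $\vartheta=0$, the zeros of its determinant in the disc are exactly the $k_n$ lying there, with their multiplicities.

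Consider the union of the discs of radius $2\varepsilon'$ about the $k_n$. In our range of $k$, Weyl's law shows that each connected component has diameter $\preceq\varepsilon$. For large $C_2$ this is less than $N^{-C_1}$, so each component lies in one of the discs $|z-k|\le4N^{-C_1}$. The argument principle shows that it contains as many zeros of $\det M$ as levels. These discs cover the relevant part of the half strip, so there are no other zeros in it.

Different components have disjoint projections on the real axis. The two orderings therefore match, and $|z_n-k_n|\preceq\varepsilon$. This proves (4) with $c=c_*/2$. For a star-shaped billiard, the same proof applies to $S$, using the last statement of lemma 4. ∎

### 2.5 Below the threshold: proof of theorem 2

From here on, $t>0$ is a fixed length, $\kappa$ is a running wavenumber, and $\eta>0$ is a small parameter that tends to zero after $k\to\infty$. Weyl's law gives $\mathcal N\sim\frac{\mathcal A}{2\pi}\int_k^{\Lambda k}\kappa\,d\kappa$, and $N\le b\kappa\mathcal L/2\pi$ on this interval. It therefore suffices to bound each of the two counts by

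$$\frac1{2\pi}\int_k^{\Lambda k}\big(Nt+\kappa g(t)\big)\,d\kappa+o(k^2).\tag{18}$$

*Part (a).* Let $P=\sqrt{-\nabla^2}$ on the plane. Since $u_n=(P^2-k_n^2)\psi_n$,

$$\psi_n-e^{itk_n}e^{-itP}\psi_n=m(P,k_n)u_n,\qquad m(p,\kappa)=\frac{i}{p+\kappa}\int_0^te^{is(\kappa-p)}ds.\tag{19}$$

The operator $m(P,k_n)$ maps $H^{-1}$ to $L^2$ with norm at most $t$. Choose a smooth function $0\le\chi\le1$, equal to 1 near $[1,\Lambda]$ and supported in $(1-\eta,\Lambda+\eta)$. Expand $\chi(\kappa/k)m(p,\kappa)$ in a Fourier series in $\kappa$ on the corresponding interval, with coefficients $m_j(p)$.

Integration by parts shows that the terms with frequencies outside $[-\eta,t+\eta]$ sum to $O(k^{-\infty})/(1+p)$. Let $\mathcal Z$ be the span of the spaces $m_j(P)V$ over the remaining terms. Then

$$\dim\mathcal Z\le N\Big(1+\frac{(t+2\eta)(\Lambda-1+2\eta)k}{2\pi}\Big).$$

If $\mathrm{dist}(u_n,V)\le1/k$, the function (19) lies within $O(1/k)$ of $\mathcal Z$ in $L^2$.

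The Rellich inequality $\|u_n\|_{L^2(\Gamma)}\le Ck$ and the trace inequality give

$$\|(1-\chi(P/k))\psi_n\|_{L^2}\le C_\eta\|(P^2+k^2)^{-1}u_n\|_{L^2}=O(k^{-1/2}).$$

So for each state being counted, the component of $\psi_n$ orthogonal to $\mathcal Z|_{\mathcal B}$ has norm at most $\|1_{\mathcal B}e^{-itP}\chi(P/k)\psi_n\|_{L^2}+o(1)$. Summing the squares and using Bessel's inequality, we bound the number of these states by

$$\dim\mathcal Z+\|1_{\mathcal B}\,e^{-itP}\chi(P/k)\,1_{\mathcal B}\|_{\rm HS}^2+o(k^2).$$

The convolution kernel $\mathcal K$ of $e^{-itP}\chi(P/k)$ is radial, so the squared Hilbert–Schmidt norm equals $\int|\mathcal K(\mathbf r)|^2g(|\mathbf r|)\,d\mathbf r$. By nonstationary phase, $\mathcal K$ concentrates on $|\mathbf r|=t$. By Plancherel's formula, the integral is therefore

$$\frac{g(t)}{2\pi}\int\chi(\kappa/k)^2\kappa\,d\kappa+o(k^2).$$

Letting $\eta\to0$ gives (18).

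*Part (b).* The zeros do not depend on the basis, so we take it orthonormal in $\mathcal H$. Put $r=A_0\log k$, where $A_0$ is a large constant. Below, $C$ is independent of $A_0$ and $\eta$ once $k$ is large, and $\kappa=\mathrm{Re}\,z$ is comparable to $k$.

For $0\le\mathrm{Im}\,z\le r+1$ we have $\|S(z)\|\le k^C$. For $\mathrm{Im}\,z=1$ we have $\|S(z)^{-1}\|\le k^C$, because

$$\mathrm{Im}\,\frac{z}{|\xi|^2-z^2}\ge\frac{\mathrm{Im}\,z}{|\xi|^2+|z|^2}.$$

It remains to estimate the determinant for $z=\kappa-iy$ with $0\le y\le r$. There we write

$$G_z=\overline{G_{\bar z}}+\tfrac i2J_0(z|\cdot|).$$

The first term contributes a matrix of norm at most $k^C$.

To treat the second, choose a smooth partition of unity $\sum_j\chi_j^2=1$ on the circle of directions $\boldsymbol\omega(\theta)$. Let the centres $\theta_j$ be spaced by $\eta$, and let the supports have length $h=\eta(1+\eta)$. The plane wave representation of $J_0$ and Parseval's formula give

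$$J_0(z|\mathbf r-\mathbf r'|)=\frac1{2\pi h}\sum_{j,m}f^+_{jm}(\mathbf r)f^-_{jm}(\mathbf r'),\qquad f^\pm_{jm}(\mathbf r)=\int\chi_j\,e^{\pm i(z\boldsymbol\omega\cdot\mathbf r-2\pi m\theta/h)}d\theta.$$

Put $p_m=2\pi m/(h\kappa)$. The factor $e^{\pm y\boldsymbol\omega\cdot\mathbf r}$ and its derivatives grow only polynomially in $k$. Integration by parts therefore shows that $f^\pm_{jm}$ and their gradients are $O\big(k^{-\infty}(1+|p_m|)^{-2}\big)$ on $\overline{\mathcal B}$, except in the strip

$$|\boldsymbol\omega(\theta_j)^\perp\cdot\mathbf r-p_m|\le C\eta.$$

Only $O_\eta(k)$ of these strips meet $\overline{\mathcal B}$. Each contributes to $S$ a rank one matrix of norm at most $k^Ce^{y\ell_{jm}}$. Here $\ell_{jm}$ is $C\eta$ plus the extent, in the direction $\boldsymbol\omega(\theta_j)$, of the part of $\overline{\mathcal B}$ lying in the strip.

Arrange these lengths in decreasing order $\ell_{(1)},\ell_{(2)},\dots$, padding with zeros. Removing the first $i-1$ rank one terms shows that the $i$th singular value of $S$ is at most $k^Ce^{y\ell_{(i)}}$. Consequently

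$$\log|\det S(z)|\le y\Big(Nt+\sum_{j,m}(\ell_{jm}-t)_+\Big)+Ck\log k.$$

The pairs $(\theta_j,p_m)$ form a grid of density $(1+\eta)\kappa/2\pi$ in the space of oriented lines. As $\eta\to0$, the extents converge boundedly to the chord length $\ell(\theta,p)$. For a convex billiard,

$$\iint(\ell(\theta,p)-t)_+\,dp\,d\theta=2\pi g(t).$$

Hence

$$\log|\det S(\kappa-iy)|\le y\big(Nt+\kappa g(t)+\eta'k\big)+Ck\log k,\tag{20}$$

where $\eta'\to0$ as $\eta\to0$.

Jensen's formula on the disc of radius $r$ about $\kappa+i$, together with (20) and the two bounds in the upper half plane, gives

$$\sum_{\text{zeros }z}\log_+\frac r{|z-\kappa-i|}\le\frac r\pi\big(Nt+\kappa g(t)+2\eta'k\big)+Ck\log k.$$

Integrate this over $k-r\le\kappa\le\Lambda k+r$. Every zero in the rectangle contributes $2r(1-o(1))$ to the left side. The number of such zeros therefore exceeds (18) by at most $C(\eta'+1/A_0)k^2$. Letting $A_0\to\infty$ and $\eta\to0$ completes the proof. ∎

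## 3 Discussion and conclusions

The power law observed by LR, and the loss of convergence in their nonconvex examples, are not intrinsic to the BIM. With the matrix (3), the error at fixed $b>2$ decreases exponentially with $k$, or with $\sqrt k$ if there are corners. This holds for each individual level, and the estimate requires no multiple reflection expansion. A single matrix function of size $N$ delivers the lowest

$$(1-o(1))\,\frac{\pi\mathcal AN^2}{4\mathcal L^2}$$

levels. Table 1 compares these results with the exponents fitted by LR. Since the dynamics never enters the proof, theorem 1 agrees with their conclusion that classical chaos is not what limits the accuracy of the BIM.

Theorem 2 shows that no better basis can lower the threshold. For the unit circle, with $\beta=b/2$,

$$\Phi(b)=\frac2\pi\Big(\arcsin\beta+\beta\sqrt{1-\beta^2}\Big).$$

This is the fraction of the levels near $k$ with angular momentum $|m|\le\beta k$. The Fourier basis reproduces those levels exactly, because $S$ is then diagonal with entries proportional to $J_m(z)H^{(1)}_m(z)$. In this example the bound is thus attained as $\Lambda\to1$.

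Our matrix elements are integrals, which in practice must be evaluated by quadrature. Any holomorphic perturbation of $M$ of norm at most $\varepsilon$ can be absorbed into $R$ in (17), so theorem 1 survives it. We have not analysed the cost of achieving this accuracy, nor tried to optimize the constants, and we make no claim about the particular quadrature used by LR.

Three questions remain open. Cusps are not covered, although the odd states of the cardioid are, being the states of the half cardioid. The count of zeros in theorem 2(b) is proved only for the single layer matrix in convex billiards. Finally, one may ask how many levels a given basis still reproduces when $b<2$. We expect that this number does depend on the classical dynamics.

## Table

**Table 1.** The exponent $\alpha$ fitted by LR for their discretization, and the bound proved here for the matrix (3). Here $\delta=1-2/b$, and $\lambda$ is the shape parameter of the Robnik billiard.

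| Quantum billiard | $\alpha$ in LR | Bound on every $\lvert\Delta E_n\rvert$ |
|---|---|---|
| Circle (full) | 3.44 | $\exp(-c\delta^{3/2}N)$ |
| Robnik (full), $0<\lambda<1/4$ | about 3.4 | $\exp(-c\delta^{3/2}N)$ |
| Robnik (full), $1/4<\lambda<1/2$ | about 0 to 0.4 | $\exp(-c\delta^{3/2}N)$ |
| Circle (half) | 2.94 | $\exp(-c\delta^{5/4}\sqrt N)$ |
| Right triangle | 3.28 | $\exp(-c\delta^{5/4}\sqrt N)$ |
| Stadium (1/4) | 3.00 | $\exp(-c\delta^{5/4}\sqrt N)$ |
| Cardioid (half) | 2.42 | $\exp(-c\delta^{5/4}\sqrt N)$ |
| Sinai (1/8) | $-0.34$ | $\exp(-c\delta^{5/4}\sqrt N)$ |
| Cardioid (full) | 0.42 | not covered |
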